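\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\lrec}{lrec}
\DeclareMathOperator{\rrec}{rrec}
\DeclareMathOperator{\rlmin}{rlmin}
\DeclareMathOperator{\rlmax}{rlmax}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cls}{\mathcal S}

\title{Rhombic staircase tableaux and signed permutation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steingr\'{\i}msson and Williams translated the content of a permutation
tableau into generalized patterns, and into crossings, of a permutation.
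We extend both translations to rhombic staircase tableaux, which describe
the two-species exclusion process with all five parameters
$\alpha,\beta,\gamma,\delta,q$ free. Our first bijection preserves the
type and all five parameters, and sends $q$ to the number of occurrences
of a circular version of the pattern $(13\text{-}2)$. On ordinary
staircase tableaux it is a bijection with doubly signed permutations, of
the kind sought by Corteel, Stanley, Stanton and Williams and by
Laborde-Zubieta. Our second bijection takes a tableau and a sequence of
nonnegative integers to a periodic chord diagram, and reads $q$ from its
crossings. We end with enumerative consequences and open problems.
\end{abstract}

\maketitle

\section{Introduction}

Steingr\'{\i}msson and Williams \cite{SW} proved that three distributions
agree: that of superfluous $1$'s on permutation tableaux of a given shape,
that of crossings on permutations with given weak excedance bottoms, and
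that of the pattern $(2\text{-}31)$ on permutations with given descent
bottoms. Permutation tableaux have since become the simplest case of the
\emph{staircase tableaux} of Corteel and Williams \cite{CW} and the
\emph{rhombic staircase tableaux} of Corteel, Mandelshtam and Williams
\cite{CMW}. In this paper we extend the theorem to the whole family.

We first recall the tableaux, writing the tiling of \cite{CMW} in
coordinates. A \emph{type} is a word $w\in\{+,0,-\}^N$, whose letters
stand for the $2,1,0$ of \cite{CMW}. A site $i\in[N]$ is \emph{light} if
$w_i=0$ and \emph{signed} otherwise. Throughout, there are $n$ signed
sites and $r$ light ones. The \emph{cells} are the pairs $(i,k)$ with
$i\le k$ in which at least one site is signed. A cell is a \emph{square}
if both are signed, a \emph{tall rhombus} if $k$ is light, and a
\emph{short rhombus} if $i$ is light. For signed $i$, \emph{row} $i$
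consists of the cells $(i,k)$ in order of increasing $k$. For signed $k$,
\emph{column} $k$ consists of the squares $(i,k)$ in order of decreasing
$i$, followed by the short rhombi $(i,k)$ in order of decreasing $i$. In
the usual pictures, rows run from right to left and columns from bottom to
top.

Give the letters $\alpha,\delta$ the sign $+$ and the letters
$\beta,\gamma$ the sign $-$. A \emph{tableau} $T$ of type $w$ is a partial
filling of the cells with these letters such that:
\begin{enumerate}
\item each square $(k,k)$ holds a letter of sign $w_k$;
\item a tall rhombus may hold only $\beta$ or $\delta$, and a short
rhombus only $\alpha$ or $\gamma$;
\item no letter follows a $\beta$ or $\delta$ in its row, and no letter
follows an $\alpha$ or $\gamma$ in its column.
\end{enumerate}
The weight $\wt(T)$ is the product of the letters and of the following
factors.
\begin{itemize}
\item An empty square gives $1$ or $q$ if a $\beta$ or a $\delta$,
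respectively, precedes it in its row. Otherwise it gives $1$ or $q$
according as the last letter before it in its column has sign $+$ or $-$.
\item An empty tall rhombus gives $1$, $q^2$ or $q$ according as a
$\beta$, a $\delta$, or neither precedes it in its row. A tall rhombus
holding $\delta$ gives $q$.
\item An empty short rhombus gives $1$, $q^2$ or $q$ according as an
$\alpha$, a $\gamma$, or neither precedes it in its column. A short
rhombus holding $\gamma$ gives $q$.
\end{itemize}
We have set the homogenizing variable $u$ of \cite{CMW} equal to $1$. Let
$Z_w$ be the sum of the weights of the tableaux of type $w$. By
\cite{CMW}, it is proportional to the stationary probability of $w$ in the
two-species asymmetric exclusion process (ASEP). For $r=0$ we get
staircase tableaux. Those without $\gamma$ or $\delta$ are in bijection
with permutation tableaux whose border has $n+1$ steps: $w_i=+$ when step
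$i+1$ is vertical, and $q$ counts superfluous $1$'s \cite{CW}.

For $\gamma=\delta=0$ the results of \cite{SW} have been extended several
times. The parameters $\alpha$ and $\beta$ were interpreted on
permutations by Corteel and Nadeau \cite{CN} and Josuat-Verg\`es
\cite{JV}, and on colored permutations by Br\"and\'en, Leander and
Visontai \cite{BLV}. Mandelshtam and Viennot \cite{MV} treated light
sites, and Corteel, Kim, Mandelshtam and Nadeau \cite{CKMN} recently
found the crossing statistic in that setting. There is also a type $B$
analog of permutation tableaux with its own crossings \cite{CJK}.

Less is known for general $\gamma$ and $\delta$. Corteel, Stanley, Stanton
and Williams gave a bijection from staircase tableaux to doubly signed
permutations, and asked for a statistic corresponding to $q$
\cite[Problems 5.4 and 5.5]{CSSW}. Laborde-Zubieta \cite{LZ} encoded
staircase tableaux by colored inversion tables from which $q$ can be
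computed, and proposed looking for a bijection with colored permutations
that interprets all the parameters and the type.

Our main result, Theorem~\ref{main}, gives such a bijection, for every
$r$. The statistic corresponding to $q$ counts occurrences of a pattern.
Our bijection is not the one in \cite{CSSW}, so we answer their questions
with a different map in place of theirs. Theorem~\ref{crossings} is the
corresponding result for crossings.

Both proofs use a particle that travels once around a circle. For the
leftmost particle, and $r=0$, this is Laborde-Zubieta's recurrence. The new
step is a bijective proof that the particles may travel in any order
(Section~\ref{sec-order}). One order gives tableaux, and another gives
permutations. In Section~\ref{sec-enum} we specialize our theorems to
recover the equidistributions of \cite{SW}.

\section{Signed permutations and circular patterns}

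Consider the oriented circle $\mathbb R/(2N+2)\mathbb Z$. Mark the
\emph{walls} $L=0$ and $R=N+1$, and for each site $x$ the points $x^+=x$
and $x^-=-x$. They occur in the cyclic order
\[
L,\ 1^+,\ \dots,\ N^+,\ R,\ N^-,\ \dots,\ 1^-.
\]
A site $x$ of sign $\varepsilon$ \emph{stands} at $x^\varepsilon$ and has
one \emph{door}, at $x^{-\varepsilon}$. A light site $x$ has two doors,
$x^+$ and $x^-$. A \emph{sink} is a wall or a door of a light site, so
there are $2r+2$ sinks.

All arcs will run forward and be shorter than the full circle. The
\emph{wall factor} of an arc is the product of two terms. The first is
$\alpha$ if the arc misses $L$, $\gamma$ if it passes through $L$, and $1$
if it ends at $L$. The second is $\beta$, $\delta$ or $1$, by the same rule
for $R$.

\begin{definition}
A \emph{tour} of type $w$ consists of an ordering $\pi_1\cdots\pi_n$ of
the signed sites, cut into consecutive blocks, a sign $\eta_i$ for each
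$\pi_i$, and a sink for each block. If $\pi_i$ begins a block, we require
that $\eta_i=w_{\pi_i}$ and that $\pi_i$ be the smallest of
$\pi_i,\dots,\pi_n$.

A \emph{two-sided tour} is defined in the same way, except that $\pi_i$
must be the largest of $\pi_i,\dots,\pi_n$ when it begins a block and the
previous block has sink $R$.
\end{definition}

The blocks of a tour are the cycles of a permutation, written in standard
form. Suppose $r=0$. Then each letter carries one binary choice: its sign
$\eta_i$ if it does not begin a cycle, and the wall of its cycle if it
does. So tours of type $w$ are signed permutations. As $w$ varies they are
the $4^nn!$ doubly signed permutations, with $w$ as the other sign vector.

\begin{definition}
The $i$-th \emph{leg} of a tour $\tau$ is the arc from $\pi_i^{\eta_i}$ to
the door of $\pi_{i+1}$, or to the sink of the block if $\pi_i$ ends its
block. Here doors are determined by $w$. The doors \emph{visible} from
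this leg are those of the light sites and of $\pi_{i+1},\dots,\pi_n$. Let
$\pat(\tau)$ be the number of pairs consisting of a leg and a visible door
in its interior. The weight $\wt(\tau)$ is $q^{\pat(\tau)}$ times the
product of the wall factors of the legs.
\end{definition}

Thus $\pat$ counts the times that a later letter lies between two adjacent
letters, where ``between'' refers to the circle. It is a circular version
of the generalized pattern $(13\text{-}2)$ of \cite{BS}.

\begin{example}
Let $w=(+,-,+,-)$, so that the doors are $1^-,2^+,3^-,4^+$. Take the cycles
$(1\,4\,2)(3)$, with $\eta=(+,-,+,+)$ and sinks $R$ and $L$. The legs are
\[
1^+\to4^+,\qquad 4^-\to2^+,\qquad 2^+\to R,\qquad 3^+\to L .
\]
Their wall factors are $\alpha\beta$, $\gamma\beta$, $\alpha$ and $\delta$.
The first leg passes the door $2^+$ and the second passes $3^-$. The door
$4^+$ is not visible from the third. The weight is
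$\alpha^2\beta^2\gamma\delta q^2$.
\end{example}

\begin{theorem}\label{main}
For every type $w\in\{+,0,-\}^N$ there is an explicit weight-preserving
bijection $\Theta$ from the rhombic staircase tableaux of type $w$ to the
tours of type $w$. In particular, if $\tau=\Theta(T)$, then
\begin{itemize}
\item the exponent of $q$ in $\wt(T)$ is $\pat(\tau)$;
\item the numbers of $\alpha$'s and $\gamma$'s in $T$ are the numbers of
legs that miss $L$ and that pass through $L$, respectively;
\item the numbers of $\beta$'s and $\delta$'s in $T$ are the numbers of
legs that miss $R$ and that pass through $R$, respectively.
\end{itemize}
The same holds for two-sided tours.
\end{theorem}

By comparing total degrees, one sees that the suppressed variable $u$
counts the pairs consisting of a leg and a visible door that is not on it.
The proof of the theorem takes up the next two sections.

\section{Bijection from tableaux to histories}\label{sec-hist}

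A \emph{state} is obtained from $w$ by erasing some signed sites and
assigning arbitrary signs to the others. Light sites never change, and
erased sites have no doors.

\begin{definition}
In a \emph{move} of a signed site $x$, we travel forward from the point
where $x$ stands, for less than a full turn, and stop at a wall or at a
door of another site. We then erase $x$. If we stopped at the door of a
signed site $y$, we also choose a new sign for $y$, which may equal the old
one. The weight of the move is the wall factor of its arc, times $q$ for
each door of another site in the interior of the arc.

A \emph{history} of type $w$ is a sequence of $n$ moves starting from $w$.
Its weight is the product of the weights of its moves. It is
\emph{increasing} if the signed sites move in increasing order.
\end{definition}

For $r=0$ the next proposition is a reformulation of the insertion
algorithm of \cite{LZ}, where it is also remarked that an extension to
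rhombic tableaux is possible. We prove it one column at a time.

\begin{prop}\label{tab-hist}
There is a weight-preserving bijection between tableaux of type $w$ and
increasing histories of type $w$.
\end{prop}

\begin{proof}
Let $\ell_k$ be the number of light sites less than $k$. Let $\nu_k$ be the
number of doors of sites greater than $k$ in $w$.

When $i$ moves in an increasing history, all smaller signed sites have
been erased and all larger ones are present. Say that $i$ \emph{goes right}
if it stops at $R$ or at a door of a larger site, and \emph{goes left}
otherwise. Say that $i$ \emph{reaches} $k>i$ if it goes right and does not
stop at a site strictly between $i$ and $k$. The weight of the move of $i$
factors as follows.

(a) Suppose $i$ goes left. There is a factor $\beta$ or $\delta q^{\nu_i}$,
according as its current sign is $-$ or $+$. The remaining factor is
$q^{\ell_i}$ if it stops at $L$. If it stops at a light site $j$, the
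remaining factor is $\alpha q^{\ell_i-\ell_j-1}$ at $j^-$ and
$\gamma q^{\ell_i+\ell_j}$ at $j^+$.

(b) Suppose $i$ goes right. There is a factor $\alpha$ or
$\gamma q^{2\ell_i}$, according as its current sign is $+$ or $-$, and one
factor for each site $k$ that it reaches. If $i$ does not stop at $k$, this
factor is $q$ when $k$ is light or currently has sign $-$, and $1$
otherwise. If $i$ stops at $k^+$, it is $\beta$. If $i$ stops at $k^-$, it
is $\delta q^{\nu_k}$ for signed $k$ and $\delta q^{1+\nu_k}$ for light
$k$.

In a tableau, say that row $i$ \emph{reaches} $k>i$ if none of its cells
before $(i,k)$ holds $\beta$ or $\delta$. The cells of a row that follow a
$\beta$ contribute $1$. Those that follow a $\delta$ in $(i,k)$ contribute
$q^{\nu_k}$ altogether, and we charge this factor to that $\delta$.

We build the correspondence for $k=1,\dots,N$ in turn. Suppose inductively
that $m$ rows reach $k$ and that $m$ moves reach $k$. Number these rows
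$1,\dots,m$ in order of decreasing index, and these moves $1,\dots,m$ in
order of time.

Let $k$ be light. The $t$-th move continues past $k$, stops at $k^+$, or
stops at $k^-$, according as the rhombus in the $t$-th row is empty, holds
$\beta$, or holds $\delta$. The factors on both sides are $q$, $\beta$ and
$\delta q^{1+\nu_k}$. Equally many rows and moves continue.

Let $k$ be signed. Let $a_0,\dots,a_s$ be the letters in the squares of
column $k$, in order, where $a_0$ is in $(k,k)$ and $a_h$ is in the row
numbered $t_h$. All but possibly $a_s$ belong to $\{\beta,\delta\}$. We let
the moves $t_1,\dots,t_s$ be those that stop at $k$, and let move $t_h$
give $k$ the sign of $a_h$. If $a_s\in\{\alpha,\gamma\}$, then $k$ goes
right. Otherwise $k$ goes left. It then stops at $L$ if the short rhombi of
the column are empty, at $j^-$ if $(j,k)$ holds $\alpha$, and at $j^+$ if
$(j,k)$ holds $\gamma$.

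This rule is invertible. The successive signs of $k$ determine
$a_0,\dots,a_{s-1}$, and its last sign and its direction determine $a_s$.
On both sides, the number of rows or moves that continue beyond $k$ is
$m-s+1$ if $a_s\in\{\alpha,\gamma\}$, and $m-s$ otherwise.

It remains to compare weights. Move $t_h$ finds $k$ with the sign of
$a_{h-1}$. By (b) it contributes $a_{h-1}$, with the charge $q^{\nu_k}$ if
this letter is $\delta$. A move that continues past $k$ contributes $q$
exactly when the corresponding empty square does. Finally, the factors of
the move of $k$ listed in (a), or its first factor in (b), equal the
contribution of $a_s$ and of the short rhombi of column $k$.

The moves that continue beyond site $N$ stop at $R$. This completes the
correspondence.
\end{proof}

\section{Changing the order of the moves}\label{sec-order}

The following lemma plays the part that independence of the pairing order
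plays for multiline queues \cite{CMW2}.

\begin{lemma}\label{exchange}
Let $x<y$ be signed sites of a state, with no signed site between them.
There is a weight-preserving bijection from pairs of moves ``$x$, then
$y$'' to pairs of moves ``$y$, then $x$'' that preserves the resulting
state.
\end{lemma}

\begin{proof}
Cut the circle at $x^\pm$ and $y^\pm$. This gives the \emph{left loop} from
$x^-$ to $x^+$, the \emph{right loop} from $y^+$ to $y^-$, and two
segments. Each segment contains $j$ doors, where $j$ is the number of light
sites between $x$ and $y$.

Divide the weight of every move by $\alpha\beta$. It then becomes a product
of local factors: $q$ for passing a door, $\gamma/\alpha$ for passing $L$,
$1/\alpha$ for stopping at $L$, and likewise $\delta/\beta$ and $1/\beta$
at $R$. Each signed site less than $x$ has exactly one door in the left
loop, whatever its sign. So a move that runs through the whole left loop
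collects there a factor $\lambda$ that does not depend on the signs. Define
$\rho$ in the same way for the right loop.

If a move stops in the left loop, call its stopping point, together with
the new sign if one is chosen, a \emph{left event}. The possible left
events, the factors they collect inside the loop, and their effect on the
remaining sites depend only on the signs of the sites less than $x$. They
do not depend on which site is moving. Define \emph{right events}
similarly.

The \emph{skeleton} of a pair of moves is what remains when we forget the
events and remember only in which loop they took place. A pair of moves is
thus a skeleton, a sequence of left events and a sequence of right events,
the two sequences having the lengths prescribed by the skeleton. Give each
skeleton a monomial in commuting variables $q,\lambda,\rho,X,Y$, where $X$
stands for a left event and $Y$ for a right event. Let $S_x$ and $S_y$ be
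the sums of these monomials when $x$ moves first and when $y$ moves first.

It is enough to show that $S_x=S_y$. Indeed, we can then match the
skeletons that have a given monomial, in lexicographic order of their
stopping points and signs, and keep both sequences of events unchanged.

Put $t=q^j$, $J=1+q+\dots+q^{j-1}$ and $z=1-\lambda\rho t^2$, so that
$(q-1)J=t-1$. Let $A^\pm$ and $B^\pm$ be the sums over single moves from
$x^\pm$ and from $y^\pm$ when the other of the two sites is absent:
\begin{align*}
A^+&=J+t\bigl(Y+\rho(J+tX)\bigr), &
B^+&=Y+\rho\bigl(J+t(X+\lambda J)\bigr),\\
A^-&=X+\lambda\bigl(J+t(Y+\rho J)\bigr), &
B^-&=J+t\bigl(X+\lambda(J+tY)\bigr).
\end{align*}
Expanding gives
\begin{equation}\label{AB}
A^+-tB^+=Jz=B^--tA^-,\qquad A^--\lambda A^+=Xz.
\end{equation}
When the other site is present, the first move either stops at its door,
after which that site moves with either sign, or stops elsewhere. In the
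second case it gains a factor $q$ if it has passed that door. There are
four cases, according to the signs of $(x,y)$.

For $(+,-)$, both first moves come to the other door after one segment.
Hence
\begin{align*}
S_x&=\bigl(J+q(A^+-J)\bigr)B^-+t(B^++B^-)=qA^+B^-+B^-+tB^+,\\
S_y&=\bigl(J+q(B^--J)\bigr)A^++t(A^++A^-)=qA^+B^-+A^++tA^-.
\end{align*}
These are equal by \eqref{AB}.

For $(-,+)$, both first moves come to the other door with the factor
$\lambda\rho t$, and one segment remains. Hence
\begin{align*}
S_x&=\bigl(A^-+(q-1)\lambda\rho tJ\bigr)B^++\lambda\rho t(B^++B^-)
   =A^-B^++\lambda\rho t(B^-+tB^+),\\
S_y&=\bigl(B^++(q-1)\lambda\rho tJ\bigr)A^-+\lambda\rho t(A^++A^-)
   =A^-B^++\lambda\rho t(A^++tA^-).
\end{align*}
These are again equal by \eqref{AB}.

For $(+,+)$, both first moves come to the other door with the factor
$\rho t$. With $K=1+(q-1)X$ we have
\begin{align*}
S_x&=\bigl(A^++(q-1)\rho t(J+tX)\bigr)B^++\rho t(B^++B^-)\\
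   &=A^+B^++\rho t\,(tKB^++B^-),\\
S_y&=\bigl(B^++(q-1)\rho t(X+\lambda J)\bigr)A^++\rho t(A^++A^-)\\
   &=A^+B^++\rho t\,\bigl(KA^++(t-1)\lambda A^++A^-\bigr).
\end{align*}
By \eqref{AB},
\[
\frac{S_x-S_y}{\rho t}=-KJz+Jz+(t-1)(A^--\lambda A^+)
=-(t-1)Xz+(t-1)Xz=0 .
\]

The case $(-,-)$ is the mirror image of $(+,+)$, under $x\leftrightarrow y$,
$+\leftrightarrow-$, $X\leftrightarrow Y$ and $\lambda\leftrightarrow\rho$.
\end{proof}

When $j=0$, the eight monomials of $S_x$ are distinct in each case. So for
staircase tableaux the matching of skeletons involves no choice.

A \emph{strategy} is any rule that determines, from the moves made so far,
which site moves next.

\begin{prop}\label{strategy}
For every strategy there is a weight-preserving bijection from the
increasing histories of type $w$ to the histories of type $w$ that follow
the strategy.
\end{prop}

\begin{proof}
Let $x_1<\dots<x_n$ be the signed sites, and let $O_k$ be the order
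\[
x_k,\ x_{k-1},\ \dots,\ x_1,\ x_{k+1},\ \dots,\ x_n .
\]
Thus $O_1$ is the increasing order, and we put $O_0=O_1$. In a history with
order $O_k$, exchange the move of $x_{k+1}$ successively with those of
$x_1,x_2,\dots,x_k$. At the exchange with $x_i$, the sites
$x_{i+1},\dots,x_k$ have already been erased, so Lemma~\ref{exchange}
applies. The later moves are unaffected. This is a weight-preserving
bijection from histories with order $O_k$ to histories with order
$O_{k+1}$.

Suppose the strategy begins with $x_k$. Convert the given increasing
history to order $O_k$, and keep its first move. The remaining moves form a
history of the new state with order $O_{k-1}$. Convert it back to an
increasing history, and continue by induction on $n$. Every step is
invertible.
\end{proof}

The whole procedure uses $O(n^3)$ exchanges.

\begin{proof}[Proof of Theorem \ref{main}]
Use the following strategy. The smallest signed site moves first. If a move
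stops at the door of a signed site, that site moves next. If it stops at a
sink, the smallest remaining signed site moves next.

Given a history that follows this strategy, list the sites in the order in
which they move, and end a block whenever a move stops at a sink. Record
that sink, and record the sign $\eta_i$ with which each site moves. A site
whose sign is reassigned moves at once, so all waiting sites still have
the signs given by $w$. It follows that these histories are exactly the
tours, that the moves are the legs, and that the doors present during a
move are the visible ones. The weights therefore agree. Now compose the
bijections of Propositions \ref{tab-hist} and \ref{strategy}.

For two-sided tours, let the largest remaining signed site move after each
stop at $R$.
\end{proof}

\section{Chord diagrams and crossings}\label{sec-chords}

We now unroll the circle onto $\mathbb R$, so that every figure has period
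$P=2N+2$. For $0\le g\le N$, the \emph{gap} $g$ consists of the points
congruent to $\pm(g+\frac12)$ modulo $P$.

A \emph{diagram} $\D$ of type $w$ assigns to each signed site $i$ an
interval $[s,e]$, where $s=w_i\cdot i$ and $e>s$ is a half-integer. We
require that different sites have their ends $e$ in different gaps. These
intervals and their translates by multiples of $P$ are the \emph{chords}
of $\D$. A chord may be arbitrarily long. For $r=0$, a diagram is a form of
affine signed permutation.

Exactly $r+1$ gaps contain no end, and we call them \emph{free}. The
\emph{marks} are the points congruent to $g+\frac12$ for a free gap $g$, or
to $-i$ for a light site $i$. All the counts below are taken up to
translation by $P$.

\begin{definition}
A \emph{crossing} is a pair of chords $[s,e]$, $[s',e']$ with $s<s'<e<e'$,
or a pair consisting of a chord and a mark inside it. Let $\cro(\D)$ be the
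number of crossings. Let $b_L$ and $b_R$ be the numbers of pairs consisting
of a chord and a copy of $L$, respectively $R$, inside it.

Let $p$ and $p'$ be the least and greatest free gaps. For $g<p$, let $a(g)$
be the start of the chord that ends at $-(g+\frac12)$ or at $g+\frac12$.
Call $g$ a \emph{left record} if $a(g)<a(g')$ for all $g'<g$. For $g>p'$,
let $a(g)$ be the start of the chord that ends at $g+\frac12$ or at
$P-(g+\frac12)$. Call $g$ a \emph{right record} if $a(g)<a(g')$ for all
$g'>g$. The numbers of left and right records are $\lrec$ and $\rrec$.

The diagram is \emph{admissible} if the chord of every record ends at the
smaller of the two points just named. Its weight is
\[
\wt(\D)=q^{\cro(\D)-b_L-b_R}\,(\gamma/\alpha)^{b_L}(\delta/\beta)^{b_R}\,
\alpha^{-\lrec}\beta^{-\rrec}.
\]
\end{definition}

Let $\A(w)$ be the set of admissible diagrams of type $w$. We write
$c\,\A(w)$ for the same set with all weights multiplied by $c$.

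\begin{theorem}\label{crossings}
For every type $w$ there is an explicit bijection $(T,k_1,\dots,k_n)\mapsto\D$
from tableaux of type $w$, together with $n$ nonnegative integers, to
$\A(w)$, such that
\[
\wt(\D)=\frac{\wt(T)}{(\alpha\beta)^n}\prod_{m=1}^n
\Bigl(\frac{\gamma\delta\,q^{m-1+2r}}{\alpha\beta}\Bigr)^{k_m}.
\]
Hence, as power series in $\gamma$ and $\delta$,
\begin{equation}\label{series}
\sum_{\D\in\A(w)}\wt(\D)=
\frac{Z_w}{\prod_{m=1}^{n}(\alpha\beta-\gamma\delta\,q^{m-1+2r})}.
\end{equation}
\end{theorem}

Taking every $k_m=0$ embeds the tableaux among the diagrams. Under this
embedding, $T$ has $b_L$ letters $\gamma$ and $b_R$ letters $\delta$, and
its exponent of $q$ is $\cro(\D)-b_L-b_R$. The proof rests on the following
lemma.

\begin{lemma}\label{local}
For all words $v,v'$ there are weight-preserving bijections
\begin{align}
\A(v,+,-,v')&\cong q\,\A(v,-,+,v')\sqcup\A(v,+,v')\sqcup\A(v,-,v'),\label{r1}\\
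\A(v,+,0,v')&\cong q\,\A(v,0,+,v')\sqcup\A(v,0,v'),\label{r2}\\
\A(v,0,-,v')&\cong q\,\A(v,-,0,v')\sqcup\A(v,0,v'),\label{r3}\\
\A(-,v)&\cong(\gamma/\alpha)\,\A(+,v)\sqcup\alpha^{-1}\A(v),\label{r4}\\
\A(v,+)&\cong(\delta/\beta)\,\A(v,-)\sqcup\beta^{-1}\A(v).\label{r5}
\end{align}
When a diagram is sent to the first set on the right, the total length of
its chords decreases by at least $1$.
\end{lemma}

\begin{proof}
In \eqref{r1}--\eqref{r3}, let the displayed letters occupy sites $i$ and
$i+1$. Call $[i,i+\frac12]$ and $[-i-1,-i-\frac12]$ \emph{short}. At most
one of them is a chord, since both end in gap $i$.

\emph{Suppose there is no short chord.} Interchange the two sites, keeping
all ends fixed. Each start belonging to these sites advances by $1$, and
the mark of a light site moves with its site. The relative order of the
starts is unchanged, so the records and admissibility are unchanged. So are
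$b_L$ and $b_R$. The operation can be reversed on every diagram of the new
type. We check that it removes one crossing.

In \eqref{r1} and \eqref{r2}, a start jumps forward over $i+\frac12$, and a
start or mark jumps forward over $-i-\frac12$. Exactly one of these two
points is an end or the mark of a free gap. The crossing that it forms with
the object jumping over it disappears, and nothing else changes.

In \eqref{r3}, the start $-i-1$ and the mark $-i$ change places, so the
chord with that start loses its crossing with that mark. If some chord ends
at $-i-\frac12$, it loses a crossing with the moving chord and gains one
with the mark. Nothing else changes.

\emph{Suppose there is a short chord.} Delete it, together with its site
and gap $i$, and close up the line. This gives the remaining sets on the
right. A short chord contains no wall and takes part in no crossing, so
only the records need attention.

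Suppose $i<p$. Then $i$ chords end in the interval $(-i,i)$. Since
$w_i\ne-$, at most $i-1$ of them start in $[-i,i]$. So one of them starts
at or before $-i-1$, and it is not the short chord. Thus $a(g)<a(i)$ for
some $g<i$. Gap $i$ is therefore not a left record, and deleting it does
not affect the other records. If $i>p'$, the same argument applies after
translation by $N+1$, because $w_{i+1}\neq+$. This also shows that
inserting a short chord always preserves admissibility.

For \eqref{r4}, note that gap $0$ is either free or a left record. In the
second case its chord ends at $-\frac12$.

If $[-1,-\frac12]$ is a chord, delete it, together with site $1$ and gap
$0$. If $p>1$, then $a(1)<-1=a(0)$, since $1$ is not a start. So exactly
one left record is lost, all other statistics are unchanged, and the step
is reversible.

Otherwise the chord that starts at $-1$ ends beyond $1$. Move its start to
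$1$. It no longer contains the wall $0$. It also loses exactly one
crossing, either with the chord ending at $-\frac12$ or with the mark
$\frac12$. The order of the starts is unchanged, so the weight is divided
by $\gamma/\alpha$. This step too is reversible.

The proof of \eqref{r5} is the same, with the start moving from $N$ to
$N+2$. The point $N+\frac12$ is now either the end of the chord of gap $N$
or the mark of that gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crossings}]
If $n=0$ there is one diagram, of weight $1$. Otherwise, select the
smallest signed site and push its letter through the word, to the right
while it is $+$ and to the left while it is $-$. Passing an equal letter
does not change the word, and we do nothing to the diagram. At any other
letter, or at an end of the word, we apply Lemma~\ref{local}. We continue
as long as the diagram is sent to the first set on the right.

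The other outcomes are exactly the moves of the selected site, as defined
in Section~\ref{sec-hist}. At a signed site, \eqref{r1} leaves one letter
of either sign. At a light site or a wall, the selected letter disappears.
The factor collected along the way is the weight of the move divided by
$\alpha\beta$.

If none of these outcomes occurs, the letter completes a full turn and the
type is $w$ again. It has passed $n-1+2r$ doors and both walls. Thus
\[
\A(w)\cong\frac{\gamma\delta\,q^{n-1+2r}}{\alpha\beta}\,\A(w)\ \sqcup\
\bigsqcup_{M}\frac{\wt(M)}{\alpha\beta}\,\A(w_M),
\]
where $M$ runs over the moves of the selected site and $w_M$ is the
resulting word. Each full turn shortens the chords, so a given diagram
admits only finitely many. Let $k_n$ be their number.

By induction on $n$, we obtain a bijection from $\A(w)$ to increasing
histories together with integers $k_1,\dots,k_n\ge0$, and it has the stated
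effect on weights. Now apply Proposition~\ref{tab-hist}.
\end{proof}

\section{Enumeration results}\label{sec-enum}

We first check that our statistics reduce to those of \cite{SW}. Let $r=0$
and $\gamma=\delta=0$, so that no leg or chord passes a wall.

A diagram now gives $\sigma\in\cls_{n+1}$, where $\sigma(1)=p+1$, and
$\sigma(i+1)=g+1$ if the chord of $i$ ends in gap $g$. Every permutation
arises exactly once, and $w_i=+$ if and only if $\sigma(i+1)\ge i+1$. All
these diagrams are admissible. Indeed, for $g<p$ a chord ending at
$g+\frac12$ has $a(g)>0>a(0)$, and similarly on the right. The crossings
are the pairs $i<j$ with
\[
j\le\sigma(i)<\sigma(j)\qquad\text{or}\qquad \sigma(i)<\sigma(j)<i,
\]
where the mark accounts for those with $i=1$. These are the crossings
$\mathrm{C_{EE}}$ and $\mathrm{C_{NN}}$ of \cite{Co,SW}. So
Theorem~\ref{crossings} gives the equidistribution of superfluous $1$'s and
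crossings for each shape. The shape determines the number of $2$'s, and
hence the number of $0$'s is determined as well.

For patterns, we obtain the following form of a theorem of Josuat-Verg\`es
\cite{JV}. Here $\rlmin$ and $\rlmax$ count right-to-left minima and
maxima.

\begin{corollary}\label{unsigned}
If $r=0$ and $\gamma=\delta=0$, then
\[
Z_w=\sum_\sigma\alpha^{\,n+1-\rlmin\sigma}\,\beta^{\,n+1-\rlmax\sigma}\,
q^{(31\text{-}2)\sigma},
\]
summed over the $\sigma\in\cls_{n+1}$ whose set of descent bottoms is
$\{i: w_i=+\}$.
\end{corollary}

\begin{proof}
Follow a two-sided tour that passes no wall, starting with the label $1$ on
$L$ and the label $n+1$ on $R$. When a leg ends at the door of $y$, write
$y$. When it ends at a wall, write the label of that wall, and relabel the
wall with the first letter of the next block, if there is one. At the end,
write the one label not yet written. Call the resulting word $\sigma$, and
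put $\sigma_0=0$.

The two labels are always the smallest and largest unwritten letters. So
the legs ending at $L$ and $R$ write the right-to-left minima and maxima,
other than the last letter. The word $\sigma$ determines where each leg
ends, and hence all the signs. Every permutation therefore arises from
exactly one such tour, of some type.

A letter $y\le n$ has $w_y=+$ exactly when it is preceded by a larger
letter. This is clear if $y$ is written at its door. If $y$ becomes the
label of $L$, then it is written next exactly when $w_y=-$. In that case
its predecessor is smaller, and otherwise its predecessor is larger. The
case of $R$ is symmetric.

Finally, fix $y$ and consider the steps $\sigma_{i-1}\sigma_i$ to the left
of $y$ that jump over the value $y$. They alternate in direction, beginning
upward. Each corresponds to a leg passing the unvisited site $y$ in that
direction, except possibly for one step made just after $y$ becomes a
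label. That exceptional step is upward if $w_y=+$ and downward if $w_y=-$.
So the door of $y$ is passed once for each downward jump if $w_y=+$, and
once for each upward jump if $w_y=-$. In the second case $y$ has a smaller
predecessor, so the upward and downward jumps are equally many. Summing
over $y$ gives $\pat=(31\text{-}2)\sigma$. Now apply Theorem~\ref{main}.
\end{proof}

At $\alpha=\beta=1$ this is the pattern theorem of \cite{SW}, with
$(2\text{-}31)$ and $(31\text{-}2)$ interchanged. The two forms are
equivalent by the standard involution that exchanges left and right
embracing numbers while fixing descent tops and bottoms; see \cite{CSZ}.

For general parameters, combining Theorem~\ref{main} with the main theorem
of \cite{CMW} gives a formula in terms of permutations.

\begin{corollary}
The stationary probability of the state $w$ in the five-parameter
two-species ASEP is proportional to $\sum_\tau\wt(\tau)$, summed over the
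$2^nN!/r!$ tours of type $w$.
\end{corollary}

We also get a short proof of the Matrix Ansatz relations for tableaux.
Their verification is the long part of \cite{CW,CMW}, and a combinatorial
proof was asked for in \cite[Remark 3]{LZ}.

\begin{corollary}
Let $c=\alpha\beta-\gamma\delta\,q^{n-1+2r}$, where $n$ and $r$ refer to
the words on the left-hand side. Then
\begin{align*}
Z_{(v,+,-,v')}-qZ_{(v,-,+,v')}&=c\,\bigl(Z_{(v,+,v')}+Z_{(v,-,v')}\bigr),\\
Z_{(v,+,0,v')}-qZ_{(v,0,+,v')}&=Z_{(v,0,-,v')}-qZ_{(v,-,0,v')}=c\,Z_{(v,0,v')},\\
\alpha Z_{(-,v)}-\gamma Z_{(+,v)}&=\beta Z_{(v,+)}-\delta Z_{(v,-)}=c\,Z_v .
\end{align*}
\end{corollary}

\begin{proof}
Sum the weights in Lemma~\ref{local}, substitute \eqref{series}, and clear
denominators.
\end{proof}

\section{Open problems and other remarks}

\begin{enumerate}
\item Theorem~\ref{main} matches the tableaux with a finite set that has a
closed description. Theorem~\ref{crossings} does less. It describes the set
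of all diagrams in closed form, but the finite subset with
$k_1=\dots=k_n=0$ is described only by an algorithm. Is there a finite
family of diagrams with the same generating function that is defined
directly by conditions on the chords?

\item We recover the equidistributions of \cite{SW}, but we have not shown
that our maps restrict to their bijections. Does the map of
Theorem~\ref{crossings} restrict to their map $\Phi$? Can $\Theta$ be
computed in one pass, by following paths in the tableau?

\item Problems 5.4 and 5.5 of \cite{CSSW} are stated for the particular
bijection of that paper. Is there a simple description of the statistic
that corresponds to $q$ under that bijection?

\item Laborde-Zubieta \cite{LZ} also gave an insertion algorithm for
staircase tableaux of type $B$. Does Lemma~\ref{exchange} have an analog
for them?
\end{enumerate}

\end{document}
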